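\documentclass[twocolumn]{IEEEtran}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[noadjust]{cite}

\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\def\E{\mathbb{E}}
\def\pc{\mathtt{P_c}}
\def\S{\mathcal{S}}
\def\X{\mathcal{X}}

\begin{document}

\title{A Short Proof of the Availability Region of Heterogeneous Cellular Networks with Energy Harvesting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a $K$-tier heterogeneous cellular network (HetNet) that runs on harvested energy, each base station (BS) can be ON for only part of the time. Dhillon, Li, Nuggehalli, Pi and Andrews characterized the {\em availability region}, the set of vectors of ON fractions that uncoordinated strategies can produce. We give a short, self-contained proof of their characterization and of its two companion theorems, on the existence of positive availabilities and on the optimal strategy. The proof has two steps. Counting the crossings of each battery level shows that a single BS can never be ON more often than a finite queue is busy, and a sleep timer attains every smaller value. The tiers then interact through only one number, so the remaining analysis concerns a monotone function of one variable. No concavity estimate, vector fixed point theorem, hitting time formula or matrix inversion is needed. The argument covers any number of tiers and every nonanticipating strategy.
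\end{abstract}

\section{Introduction}
A BS with no connection to the power grid must sometimes switch OFF to recharge. Its users then move to other BSs, whose batteries drain faster as a result. The fraction of time one tier can stay ON, called its {\em availability}, therefore depends on the availabilities of all the tiers. The main theorem of Dhillon {\em et al.}~\cite[Theorem~4]{Dhi} identifies the combinations that are possible when each BS decides by itself when to switch. The purpose of this paper is to prove that theorem more simply.

\subsection{Related Work}
Three lines of work are relevant. The first, and the closest, is~\cite{Dhi}, to which the model and the statements of our three theorems are due. The proof there has three stages. Positive availabilities are obtained from derivative computations and Kennan's theorem on increasing concave maps~\cite{Ken}. Threshold strategies are compared by inverting a tridiagonal matrix to find mean hitting times. The region is then derived by time sharing, with the argument written out for two tiers. Later papers, such as~\cite{Par,Zha}, study other battery and association models. We know of no later proof of the theorem, so~\cite{Dhi} is our point of comparison.

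The second line concerns the control of rechargeable nodes. Threshold activation of sensors is studied in~\cite{Kar,Jag}. The optimality of spending energy greedily, when the reward is linear in energy, appears in a different model in~\cite{Sha}.

The third line supplies our tools, all of which are classical. Balancing upward and downward crossings is a standard method in queueing theory~\cite{Bri,Kel}. The identity in Lemma~\ref{lem:prop} is the duality between customers and holes in a finite queue~\cite{Gor}. Using a decreasing ratio $H(x)/x$ in place of concavity is the scalar form of the scalability condition of Yates~\cite{Yat}. The computation behind Lemma~\ref{lem:rate} is standard in stochastic geometry~\cite{Jo,Bla}. Our contribution is to combine these tools so that the three stages above become unnecessary.

\subsection{Contributions}
{\em One identity for all strategies.} We express the availability lost by an arbitrary strategy as a positive combination of the times it spends OFF with energy in store (Lemma~\ref{lem:single}). This gives the upper bound and its equality case together. Thresholds, timers and randomization need no separate treatment.

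{\em One unknown in place of $K$.} The load on every tier is determined by a single weighted sum of the availabilities. An application of the intermediate value theorem (Lemma~\ref{lem:scalar}) then gives existence, uniqueness, joint optimality and the boundary of the region. Theorems~\ref{thm:exist}, \ref{thm:opt} and~\ref{thm:region} below recover Theorems~2, 3 and~4 of~\cite{Dhi}, and no result of~\cite{Dhi} is used in proving them.

{\em Explicit achievability.} Membership in the region is decided by $K$ explicit inequalities. Each point of the region is attained by a Markov strategy with one parameter per tier.

\section{System Model}
We use the model of~\cite{Dhi}. Table~\ref{tab:not} lists the notation.

\begin{table}
\centering
\caption{Notation Summary}
\label{tab:not}
\begin{tabular}{|c|l|}
\hline
\textbf{Notation} & \textbf{Description}\\ \hline
$\lambda_k$; $\rho_k$ & Density; availability of tier $k$\\ \hline
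$\mu_k$; $\nu_k$; $N_k$ & Harvesting rate; utilization rate; battery size\\ \hline
$w_k$ & Association weight $P_k^{2/\alpha}\,\E[\X_k^{2/\alpha}]$\\ \hline
$D$ & Density $\pc\lambda_u$ of covered users\\ \hline
$s(\rho)$ & Weighted ON density $\sum_k\lambda_kw_k\rho_k$\\ \hline
$\gamma$ & Over-provisioning factor $\sum_k\lambda_k\mu_k/D$\\ \hline
\end{tabular}
\end{table}

\subsection{Network, Batteries and Strategies}
The BSs of tier $k\in\{1,\ldots,K\}$ form a Poisson point process (PPP) of density $\lambda_k>0$ in the plane, independently across tiers. A tier $k$ battery holds at most $N_k\geq1$ units of energy. Units arrive as a Poisson process of rate $\mu_k>0$, and those that find the battery full are lost. Demands form an independent Poisson process of rate $\nu_k$, specified below. A demand removes one unit if the BS is ON and has no effect otherwise. A BS with an empty battery is OFF.

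\begin{definition}[Uncoordinated strategy]
An uncoordinated strategy is any rule by which a BS chooses between ON and OFF from its own past and its own random choices. Formally, the ON indicator is predictable with respect to this history. The availability of the BS is the limit, as $T\to\infty$, of the expected fraction of $[0,T]$ during which it is ON.
\end{definition}

For $1\leq i\leq N_k$, the threshold strategy $\S(i)$ switches OFF when the battery empties and switches ON again at level $i$, called the {\em cutoff}. Thus $\S(1)$ is ON whenever it has energy.

\subsection{Propagation, Cell Selection and Load}
The long term power received at distance $d$ from a tier $k$ BS is $P_k\X_kd^{-\alpha}$. Here $P_k>0$ is the transmit power, $\alpha>2$, and the shadowing gain $\X_k>0$ is independent across links. We assume that $w_k=P_k^{2/\alpha}\E[\X_k^{2/\alpha}]$ is finite. Links also undergo independent Rayleigh fading. Users form a PPP of density $\lambda_u>0$, and each selects the ON BS with the largest long term power. A user is covered if its signal-to-interference ratio (SIR) exceeds a target common to all tiers. Let $\pc$ be the probability of this event and put $D=\pc\lambda_u$.

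Two modeling assumptions of~\cite{Dhi} link the batteries to the geometry:
\begin{enumerate}
\item The ON BSs of the tiers form independent PPPs of densities $\rho_k\lambda_k$, where $\rho_k$ is the availability of tier $k$.
\item The rate $\nu_k=\nu_k(\rho)$ is $D$ times the mean area served by a typical ON BS of tier $k$.
\end{enumerate}

\begin{definition}[Availability region]
A nonzero $\rho\in[0,1]^K$ is achievable if each tier $k$ has an uncoordinated strategy whose availability, at demand rate $\nu_k(\rho)$, equals $\rho_k$. The zero vector is achieved by staying OFF. The availability region $\mathfrak{R}$ is the set of achievable vectors.
\end{definition}

\section{Availability Analysis}

\subsection{Energy Utilization Rate}
The vector $\rho$ affects the batteries only through the number
\begin{equation}
s(\rho)=\sum_{k=1}^K\lambda_kw_k\rho_k .
\end{equation}

\begin{lemma}[Utilization rate]\label{lem:rate}
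The constant $D$ is the same for all $\rho\neq0$, and $\nu_k(\rho)=Dw_k/s(\rho)$.
\end{lemma}
\begin{proof}
See the Appendix.
\end{proof}

Hence $\mu_k/\nu_k=c_ks(\rho)$, where $c_k=\mu_k/(Dw_k)$.

\subsection{Availabilities for the Greedy Strategy}
For $r\geq0$, define
\begin{equation*}
Z_n(r)=1+r+\cdots+r^n,\qquad f_N(r)=1-\frac{1}{Z_N(r)}.
\end{equation*}
Under $\S(1)$, a battery of size $N$ with $r=\mu/\nu$ is a birth-death chain with stationary weights $1,r,\ldots,r^N$. Its availability is therefore $f_N(r)$. Put $G_k(s)=f_{N_k}(c_ks)$. If all tiers use $\S(1)$, the availabilities must solve
\begin{equation}\label{eq:fp}
\rho_k=G_k(s(\rho)),\qquad 1\leq k\leq K.
\end{equation}
This is the fixed point system of~\cite{Dhi}, whose function $g_k(\rho)$ is our $G_k(s(\rho))$. Two elementary facts suffice to solve it.

\begin{lemma}[Monotonicity]\label{lem:prop}
On $[0,\infty)$, the function $G_k$ is continuous and increases strictly from $0$ to $1$. On $(0,\infty)$, the ratio $G_k(s)/s$ decreases strictly from $c_k$ to $0$.
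\end{lemma}
\begin{proof}
The first claim holds because $Z_N$ increases strictly from $1$ to $\infty$. The second follows from the first and
\begin{equation*}
\frac{f_N(r)}{r}=\frac{Z_{N-1}(r)}{Z_N(r)}=f_N(1/r).\qedhere
\end{equation*}
\end{proof}

\begin{lemma}[Scalar fixed point]\label{lem:scalar}
Let $H:[0,\infty)\to[0,\infty)$ be bounded and continuous, with $H(x)/x$ strictly decreasing for $x>0$. Then $H$ has a largest fixed point $x^*$ and no other positive one, and for $x\geq0$,
\begin{equation*}
x\leq H(x)\iff x\leq x^*.
\end{equation*}
Moreover, $x^*>0$ if and only if $\lim_{x\downarrow0}H(x)/x>1$.
\end{lemma}
\begin{proof}
The ratio tends to $0$ at infinity. If its limit at $0$ exceeds $1$, it crosses $1$ at exactly one point, which is $x^*$. Otherwise $H(x)<x$ for all $x>0$, so $H(0)=0$ and $x^*=0$.
\end{proof}

\begin{theorem}[Positive availabilities]\label{thm:exist}
The system~\eqref{eq:fp} has a positive solution if and only if
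\begin{equation*}
\gamma=\frac{1}{\pc\lambda_u}\sum_{k=1}^K\lambda_k\mu_k>1.
\end{equation*}
That solution, denoted by $\rho^{\max}$, is then the only nonzero solution in $[0,1]^K$.
\end{theorem}
\begin{proof}
Let
\begin{equation}\label{eq:H}
H(s)=\sum_{k=1}^K\lambda_kw_kG_k(s).
\end{equation}
If $\rho$ solves~\eqref{eq:fp}, then $s(\rho)$ is a fixed point of $H$ and determines $\rho$. Conversely, if $s=H(s)$, then $\rho_k=G_k(s)$ has $s(\rho)=s$ and solves~\eqref{eq:fp}. By Lemma~\ref{lem:prop}, $H(s)/s$ decreases strictly from $\sum_k\lambda_kw_kc_k=\gamma$. By Lemma~\ref{lem:scalar}, $H$ has a positive fixed point $s^*$ exactly when $\gamma>1$, and it is unique. It gives $\rho_k^{\max}=G_k(s^*)>0$.
\end{proof}

\subsection{Availabilities for Arbitrary Uncoordinated Strategies}
We next determine what a single BS can do at a given load. We use one standard fact~\cite[Ch.~II]{Bre}: if $M$ is a Poisson process of rate $\theta$ and $U$ is bounded and predictable, both relative to the same history, then
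$\E\int_0^TU\,{\rm d}M=\theta\,\E\int_0^TU\,{\rm d}t$.

\begin{lemma}[Single BS]\label{lem:single}
Fix $\mu,\nu>0$ and $N\geq1$, and let $r=\mu/\nu$.
\begin{enumerate}
\item[(i)] Every strategy has availability at most $f_N(r)$. Equality holds if and only if the expected fraction of time spent OFF with a nonempty battery tends to zero.
\item[(ii)] Every value in $[0,f_N(r)]$ is the availability of some strategy.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $Z_n=Z_n(r)$.

(i) Let $p_i$ be the expected fraction of $[0,T]$ spent at level $i$, and let $d_i$ be the expected fraction spent at level $i$ and OFF. Note that $p_0=d_0$. The expected number of jumps from $i-1$ to $i$ is $\mu Tp_{i-1}$. The expected number from $i$ to $i-1$ is $\nu T(p_i-d_i)$. These two kinds of jump alternate, so their numbers differ by at most one. Thus
\begin{equation*}
p_i=d_i+rp_{i-1}+O(1/T),\qquad 1\leq i\leq N.
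\end{equation*}
Iterating gives $p_i=\sum_{j\leq i}r^{i-j}d_j+O(1/T)$, and summing over $i$ gives
\begin{equation*}
1=\sum_{j=0}^NZ_{N-j}\,d_j+O(1/T).
\end{equation*}
The expected ON fraction is $a_T=1-\sum_jd_j$. Dividing the last display by $Z_N$, we obtain
\begin{equation}\label{eq:loss}
f_N(r)-a_T=\sum_{j=1}^N\Big(1-\frac{Z_{N-j}}{Z_N}\Big)d_j+O(1/T).
\end{equation}
Every coefficient in this sum is positive, which proves (i).

(ii) Follow $\S(1)$ with one change. While ON with a full battery, go to sleep at rate $\eta\geq0$, and wake after an exponential time of mean $1$. The battery remains full during sleep. This adds one OFF state at the top of the birth-death chain, so the stationary weights are $1,r,\ldots,r^N,\eta r^N$. The availability is
\begin{equation}\label{eq:sleep}
\frac{Z_N-1}{Z_N+\eta r^N},
\end{equation}
which takes every value in $(0,f_N(r)]$ as $\eta$ runs over $[0,\infty)$. Staying OFF gives $0$.
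\end{proof}

\begin{theorem}[Joint optimality of $\S(1)$]\label{thm:opt}
Let $\gamma>1$. The vector $\rho^{\max}$ is achieved when all tiers use $\S(1)$. Every other achievable vector is strictly smaller in every coordinate. In particular, all availabilities are strictly smaller if some tier uses $\S(i)$, $i>1$, with positive probability.
\end{theorem}
\begin{proof}
The first claim is~\eqref{eq:fp}. Let $\rho$ be achievable and put $s=s(\rho)$. Lemma~\ref{lem:single}(i) gives $\rho_k\leq G_k(s)$ for all $k$. Summing with weights $\lambda_kw_k$ gives $s\leq H(s)$, so $s\leq s^*$ by Lemma~\ref{lem:scalar}. Therefore
\begin{equation*}
\rho_k\leq G_k(s)\leq G_k(s^*)=\rho_k^{\max}.
\end{equation*}
If $\rho\neq\rho^{\max}$, it follows that $s<s^*$. The second inequality is then strict for every $k$.

For the last claim, it suffices to show that such a tier misses the bound of Lemma~\ref{lem:single}(i), since then $\rho\neq\rho^{\max}$. Suppose that in each OFF period the cutoff is drawn independently and exceeds $1$ with probability $q>0$. Balancing the entries to and exits from the state ``OFF at level $1$'' gives $d_1=qd_0+O(1/T)$. Attaining the bound would require $d_1\to0$ and $d_0\to1/Z_N>0$, which is impossible. The case $q=1$ includes every fixed cutoff $i>1$. A cutoff drawn once and for all averages the availabilities of the fixed cutoffs, so it also misses the bound.
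\end{proof}

\subsection{Availability Region}
Fix a tier $k$ and the availabilities of the other tiers. Put $a=\lambda_kw_k$ and $b=\sum_{j\neq k}\lambda_jw_j\rho_j$. The boundary function $\rho_k^*$ of~\cite{Dhi} is the solution of
\begin{equation}\label{eq:star}
x=G_k(b+ax),\qquad x\geq0.
\end{equation}
When $b=0$, this equation has the trivial root $0$ and may have another, in which case $\rho_k^*$ denotes the larger one.

\begin{theorem}[Availability region]\label{thm:region}
For every $K\geq1$, the functions $\rho_k^*$ are well defined, and
\begin{align}
\mathfrak{R}&=\{\rho\in[0,1]^K:\rho_k\leq G_k(s(\rho))\ \ \forall k\}\label{eq:R1}\\
&=\{\rho\in[0,1]^K:\rho_k\leq\rho_k^*((\rho_j)_{j\neq k})\ \ \forall k\}.\label{eq:R2}
\end{align}
\end{theorem}
\begin{proof}
The zero vector belongs to both sides of~\eqref{eq:R1}. A vector $\rho\neq0$ fixes $\mu_k/\nu_k=c_ks(\rho)$ for each tier. By Lemma~\ref{lem:single}, the availabilities open to tier $k$ at this load are exactly those in $[0,G_k(s(\rho))]$. This proves~\eqref{eq:R1}.

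For $x>0$, the ratio
\begin{equation*}
\frac{G_k(b+ax)}{x}=\frac{G_k(b+ax)}{b+ax}\Big(a+\frac bx\Big)
\end{equation*}
is strictly decreasing by Lemma~\ref{lem:prop}. Lemma~\ref{lem:scalar} therefore applies to $x\mapsto G_k(b+ax)$. It shows that $\rho_k^*$ is well defined, and that $\rho_k\leq G_k(b+a\rho_k)$ if and only if $\rho_k\leq\rho_k^*$. Since $b+a\rho_k=s(\rho)$, this proves~\eqref{eq:R2}.
\end{proof}

\begin{remark}[No spurious operating point]
Choose the sleep rates that achieve a given nonzero $\rho\in\mathfrak{R}$. Then $\rho$ is the only nonzero vector consistent with these strategies. Indeed, the quantity~\eqref{eq:sleep} divided by $r$ equals
\begin{equation*}
\Big(1+\frac{1+\eta}{r^{-1}+\cdots+r^{-N}}\Big)^{-1},
\end{equation*}
which is strictly decreasing in $r$. The uniqueness argument of Theorem~\ref{thm:exist} thus applies to the tiers with $\rho_k>0$.
\end{remark}

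\section{Numerical Example and Discussion}

\subsection{A Two-Tier Example}
Take $K=2$, $D=1$, and $\lambda_k=w_k=N_k=1$, $\mu_k=3/4$ for both tiers. Then $\gamma=3/2$ and $G_k(s)=3s/(4+3s)$. Hence $s^*=2/3$ and $\rho^{\max}=(1/3,1/3)$. The point $(1/6,1/6)$ is achievable because $G_k(1/3)=1/5$, and~\eqref{eq:sleep} shows that $\eta=1$ achieves it. The point $(1/3,0)$ has the same value of $s$ but is not achievable, although it lies below $\rho^{\max}$.

\subsection{Comparison with the Original Argument}
Lemmas~\ref{lem:prop} and~\ref{lem:scalar} replace the concavity computation, the vector fixed point theorem and the equivalence lemma of~\cite{Dhi}. Lemma~\ref{lem:single} replaces the ON/OFF cycle formula, the hitting time formula, the matrix inverse and time sharing.

The shorter route also completes three steps. First, the necessity of $\gamma>1$ is argued in~\cite{Dhi} only for $K=1$, whereas Theorem~\ref{thm:exist} covers all $K$. Second, timer strategies are treated there informally as combinations of threshold strategies, whereas~\eqref{eq:loss} applies to them directly. Third, \cite[Lemma~3]{Dhi} states that for positive $\rho$, the condition $\gamma>1$ is equivalent to $c_ks(\rho)>\rho_k$ for all $k$. This holds for a suitable $\rho$ but not for every $\rho$. In the example above, $\rho=(1/4,1/20)$ gives $c_1s(\rho)=9/40<1/4$. Our proof does not need this equivalence.

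\section{Conclusions}
The availability region of a self-powered HetNet follows from two facts. At a given load, a BS can realize exactly the availabilities between zero and that of the greedy strategy. The load itself depends on the network through one scalar. Both facts are proved here within the model of~\cite{Dhi}, which assumes independent ON states and averaged loads. Removing these assumptions, as a study of coordinated strategies would require, is a natural next problem.

\appendix[Proof of Lemma~\ref{lem:rate}]
Put $s=s(\rho)>0$ and fix a location $z$. By the mapping theorem for PPPs~\cite{Bac}, the long term powers received at $z$ from the ON BSs form a PPP on $(0,\infty)$. The mean number of them exceeding $y$ is
\begin{equation*}
\sum_j\rho_j\lambda_j\,\pi\,\E\big[(P_j\X_j/y)^{2/\alpha}\big]=\pi sy^{-2/\alpha}.
\end{equation*}
Multiplying all the powers by $s^{-\alpha/2}$ removes $s$ from this law and leaves the SIR unchanged. Hence $\pc$ and $D$ do not depend on $\rho$.

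By Slivnyak's theorem~\cite{Bac}, the other ON BSs keep the same law when a typical tier $k$ BS is placed at the origin. This BS serves $z$ when none of their powers exceeds $P_k\X_k\|z\|^{-\alpha}$. Its mean service area is therefore
\begin{equation*}
\E\int_{\mathbb{R}^2}\exp\Big(-\frac{\pi s\|z\|^2}{(P_k\X_k)^{2/\alpha}}\Big){\rm d}z=\frac{w_k}{s}.
\end{equation*}
Multiplying by $D$ gives $\nu_k$.\hfill$\square$

\end{document}
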